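\documentclass[pre,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\D}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Det}{\mathcal{D}}

\begin{document}

\title{Rectification of shot noise by dry friction: exact solution for general amplitudes and the direction of transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an object that slides under dry and viscous friction and is driven by Poissonian shot noise of zero mean. For two-sided noise, an exact solution has been available only for a single exponential amplitude distribution in each direction. We solve the stationary Kolmogorov-Feller equation when the forward pulses have an arbitrary distribution and the backward pulses follow a linear combination of $n$ exponentials. The velocity distribution and the mean velocity are ratios of determinants of order $n+1$. For arbitrary distributions in both directions, these formulas converge with an explicit error bound. We also determine the direction of transport. One-sided noise always drives the object along the pulses. For two-sided exponential amplitudes, the direction is independent of the friction parameters if and only if the first and third moments of the pulses do not have opposite signs. Otherwise the current reverses, contrary to an earlier claim.
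\end{abstract}

\maketitle

\section{Introduction}

A random force of zero mean can move an object in a definite direction if it keeps the system out of equilibrium and some symmetry is broken. In most Brownian motors the asymmetry is that of a potential \cite{Reimann,Haenggi}. A solid on a vibrating substrate needs no potential. Dry friction is nonlinear in the velocity, so an asymmetry of the vibrations is enough \cite{Daniel,Buguin,Cebiroglu}.

Baule and Sollich introduced a minimal model of this effect, with vibrations given by Poissonian shot noise (PSN). They found the stationary velocity distribution for one-sided \cite{BS12} and two-sided \cite{BS13} pulses, with a single exponential amplitude distribution in each direction. In that case the Kolmogorov-Feller (KF) equation becomes a differential equation on each side of zero velocity. Other distributions were left open, because the pulses then couple the two sides nonlocally. The behaviour of the mean velocity was studied by evaluating the solution numerically.

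For general amplitudes, Kanazawa {\em et al.} \cite{Kanazawa} derived an expansion in the inverse friction strength, whose first term is the independent-kick approximation \cite{Talbot}. Without the viscous term the model is a refracted L\'evy process \cite{KL}, for which Wiener-Hopf formulas exist \cite{ZWa}. If the velocity never becomes negative, it is a classical storage process \cite{HR}. The closest work in method is that of Jacobsen and Jensen \cite{JJ}, who solved exit problems for a linear force by contour integrals; see also Ref.~\cite{ZWb}. There, the jumps that cross the boundary must have a rational Laplace transform. We share the idea of integrating between the singularities of that transform, but we allow pulses with an arbitrary distribution to cross the discontinuity of the force.

In the present work we solve the model for arbitrary forward pulses and a dense class of backward pulses. This determines the stationary state for all amplitude distributions of finite mean, with a controlled error. We then prove results on the direction and size of the current. In particular, Ref.~\cite{BS13} states that the mean velocity cannot oppose the mean pulse. We show that it can, and find exactly which exponential noises allow this.

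Sec.~\ref{model} defines the model and collects general facts about its stationary state. The exact solution is derived in Sec.~\ref{sol}. Sec.~\ref{feat} compares the two halves of the stationary density, and Sec.~\ref{trans} draws the consequences for transport. Open questions are listed in Sec.~\ref{disc}.

\section{Dry friction and PSN with general amplitudes}
\label{model}

The velocity of an object of unit mass obeys \cite{BS13}
\begin{equation}
\dot v=-v/\tau-\Delta\,\sigma(v)+\xi(t)-a,
\label{eom}
\end{equation}
where $\tau$ is the inertial relaxation time, $\Delta>0$ the dry friction strength and $\sigma$ the sign function. The noise $\xi$ consists of forward pulses at rate $\lambda_1$ and backward pulses at rate $\lambda_2$. Their magnitudes $A>0$ have distributions $\rho_1$ and $\rho_2$ with finite means; densities are not required. We describe them by the tails
\begin{equation}
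k_j(y)=\lambda_j\,\mathrm{Prob}_{\rho_j}(A>y),\qquad y>0 .
\end{equation}
The constant $a=\int_0^\infty(k_1-k_2)\,\D y$ removes the mean force. We choose the forward direction so that $a\ge0$, and assume $\lambda_1>0$. For $\Delta\ge a$, an object that reaches $v=0$ sticks until the next pulse, which amounts to $\sigma(0)=-a/\Delta$. We set $\tau=1$. It is restored by multiplying $\lambda_j$, $a$ and $\Delta$ by $\tau$.

Between pulses $\dot v=-u(v)$, where
\begin{equation}
u(v)=v-v_\pm\quad(v\gtrless0),\qquad v_\pm=-(a\pm\Delta).
\end{equation}
We put $u(0)=0$ for $\Delta\ge a$ and $u(0)=a$ otherwise. The resulting flow $\Phi_t$ contracts distances by at least $e^{-t}$ and has the single rest point $v_*=\min(v_-,0)$. The stationary KF equation, in its zero-current form, is
\begin{equation}
u\,p=G*p,\qquad G(y)=\begin{cases}k_1(y),&y>0,\\-k_2(-y),&y<0.\end{cases}
\label{KF}
\end{equation}
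We write $\Gamma_+$, $\Gamma_-$ and $\Gamma_0$ for the probabilities of $v>0$, $v<0$ and $v=0$. Eq.~(\ref{KF}) gives $\Gamma_0=0$ for $\Delta<a$.

\subsection{Uniqueness and continuity}

{\em The finite signed measures that solve Eq.~(\ref{KF}) are exactly the multiples of the stationary distribution.} To see this, let $\bar\lambda=\lambda_1+\lambda_2$ and let $\Pi$ be the rate measure of the signed pulses. Since $G'=\bar\lambda\delta-\Pi$, the derivative of Eq.~(\ref{KF}) is
\begin{equation}
\bar\lambda p-(up)'=\Pi*p .
\label{KF2}
\end{equation}
For a finite measure $\eta$, the equation $\bar\lambda p-(up)'=\eta$ is solved by $R\eta=\int_0^\infty e^{-\bar\lambda t}\,\Phi_t\eta\,\D t$, where $\Phi_t\eta$ is the image of $\eta$ under the flow. No other finite solution exists. Indeed, for a finite solution with $\eta=0$, the current $J=up$ obeys $J'=\bar\lambda J/u$ on either side of $v_*$. Hence $|J|$ grows with the distance from $v_*$, and $J/u$ is integrable only if $J=0$. Then $p=J'/\bar\lambda=0$.

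Eq.~(\ref{KF2}) is therefore equivalent to $p=R(\Pi*p)$. This says that $p$ is invariant for the chain of velocities just before successive pulses. The chain contracts mean distances by the factor $\bar\lambda/(\bar\lambda+1)$, so it converges from every starting point to one distribution, and every finite invariant measure is a multiple of it. This distribution is the stationary one, because the time since the last pulse is exponential with rate $\bar\lambda$. It satisfies Eq.~(\ref{KF}) up to an additive constant, which vanishes because $1/u$ is not integrable at infinity.

We also need to compare two systems, with parameters $(\Delta,k_j)$ and $(\tilde\Delta,\tilde k_j)$. For each $j$, take Poisson points $(t,r)$ of unit density in $r>0$. At time $t$, apply pulses of size $k_j^{-1}(r)$ and $\tilde k_j^{-1}(r)$ to the two systems, using generalized inverses. These pulses increase the mean of $|v-\tilde v|$ at a rate of at most $\|k_j-\tilde k_j\|_1$. Between pulses, monotonicity of $\sigma$ gives
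\[
\frac{\D}{\D t}|v-\tilde v|\le-|v-\tilde v|+|\Delta-\tilde\Delta|+|a-\tilde a|.
\]
The Wasserstein distance $d=\inf\av{|v-\tilde v|}$ between the stationary distributions thus satisfies
\begin{equation}
d\le|\Delta-\tilde\Delta|+2\sum_{j=1}^2\|k_j-\tilde k_j\|_1 .
\label{stab}
\end{equation}
The same bound holds for the difference of the mean velocities, and $\tilde\Delta=0$ is allowed.

\subsection{Moment identities}

Integrating Eq.~(\ref{KF}) gives $\av u=a$, that is \cite{BS13},
\begin{equation}
\av v=\Delta(\Gamma_--\Gamma_+)+a\Gamma_0 .
\label{mean}
\end{equation}
Next let $K(y)=\int_y^\infty k_1$ and $K(-y)=\int_y^\infty k_2$ for $y>0$, and put $H=K*p$. Since $K'=a\delta-G$, we have $H'=(a-u)p$. With the notation $p_\pm(x)=p(\pm x)$, $H_\pm(x)=H(\pm x)$ and $F=x+\Delta$ for $x>0$, this reads
\begin{equation}
H_\pm'=-Fp_\pm,\qquad H_\pm(\infty)=0,\qquad H_+(0)-H_-(0)=a\Gamma_0 .
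\label{H}
\end{equation}
The noise intensity is $D=\int K=\frac12\sum_j\lambda_j\av{A^2}_{\rho_j}$. Integrating $H$ over the real line gives the energy balance
\begin{equation}
\av{v^2}+\Delta\av{|v|}=D .
\label{energy}
\end{equation}

\section{Exact solution for general amplitude distributions}
\label{sol}

Let $\rho_1$ be arbitrary, and let
\begin{equation}
k_2(y)=\sum_{l=1}^n\beta_le^{-\nu_ly},\qquad0<\nu_1<\dots<\nu_n .
\label{class}
\end{equation}
The $\beta_l$ may have either sign, as long as $k_2$ is a tail. They sum to $\lambda_2$, and $n=0$ is one-sided noise. We assume $\beta_l\notin\{0,-1,-2,\dots\}$; the excluded values follow by continuity from Eq.~(\ref{stab}).

A hat denotes the Laplace transform. Put $\nu_0=0$, $\nu_{n+1}=\infty$ and $I_m=(\nu_m,\nu_{m+1})$, and define
\begin{equation}
E_1(s)=\exp\int_0^s\hat k_1(s')\,\D s',\qquad
E(s)=E_1(s)\prod_{l=1}^n\Big|1-\frac s{\nu_l}\Big|^{\beta_l},\qquad
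W(s)=e^{v_+s}E(s).
\end{equation}
On each $I_m$ we have
\[
E'/E=\hat G(s)\equiv\hat k_1(s)-\sum_l\frac{\beta_l}{\nu_l-s}.
\]
Since $\hat k_1(s)\le\lambda_1/s$, $E$ grows at most like a power. As $v_+<0$, $W$ decays exponentially.

The function $1/E_1$ is the Laplace transform of a probability distribution $\mu$ on $[0,\infty)$. It is the law of $\sum_iA_ie^{-t_i}$, summed over past forward pulses of ages $t_i$. Its L\'evy density is $k_1(y)/y$ with $k_1$ nonincreasing, so $\mu$ is self-decomposable. By Yamazato's theorem, every nondegenerate self-decomposable law has a unimodal density \cite{Yamazato,Sato}.

\subsection{Negative velocities}

For $m=0,\dots,n$, let $f_m(x)$ be the function whose two-sided Laplace transform equals $1/E(s)$ on $I_m$. For $n=0$ it is the density of $\mu$.

For $n\ge1$, continue $E_1/E$ from $I_m$ to the vertical strip over $I_m$. On a vertical line it is $O(|s|^{-\lambda_2})$, with derivative $O(|s|^{-\lambda_2-1})$. It is therefore the Fourier transform of an integrable function, as one sees by applying $\|g\|_1^2\le\mathrm{const}\,\|\tilde g\|_2\|\tilde g'\|_2$ to dyadic blocks of the transform $\tilde g$. By Cauchy's theorem the inverse Laplace transform does not depend on the line. Its convolution with $\mu$ is $f_m$.

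Thus $e^{-sx}f_m(x)$ is integrable for $s\in I_m$, and $f_m$ is integrable on every left half-line. Also $f_n(x)=0$ for $x<0$, because its transform is bounded in a right half-plane. For $n=1$ and exponential $\rho_1$, $f_0$ and $f_1$ are proportional to the integrable and non-integrable solutions of Ref.~\cite{BS13}.

Inverting $-(1/E)'=\hat G/E$ on $I_m$ gives
\begin{equation}
xf_m=k_1*f_m-\sum_l\beta_le_{ml},\qquad
e_{ml}(x)=e^{\nu_lx}\times\begin{cases}\int_x^\infty e^{-\nu_ly}f_m(y)\,\D y,&l>m,\\[2pt]-\int_{-\infty}^xe^{-\nu_ly}f_m(y)\,\D y,&l\le m.\end{cases}
\label{fm}
\end{equation}
Define finite measures $q_m$ on $v\le0$, and constants $w_{ml}$, by
\begin{equation}
q_m(v)=f_m(v-v_-)\quad(v<0),\qquad w_{ml}=e_{ml}(-v_-).
\end{equation}
There is one exception. For $\Delta\ge a$ this $q_n$ would vanish, and we take instead
\begin{equation}
q_n(v)=\delta(v),\qquad w_{nl}=-1 .
\end{equation}

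We look for a solution that equals $\sum_mc_mq_m$ on $v\le0$. Let $P(s)$ be the Laplace transform of its part $p_+$ on $v>0$. For $v<0$,
\[
(G*p)(v)=(k_1*p)(v)-\sum_l\beta_le^{\nu_lv}\Big[\int_v^{0^-}e^{-\nu_ly}p(y)\,\D y+\Gamma_0+P(\nu_l)\Big],
\]
and the first term involves only negative velocities. Both cases of Eq.~(\ref{fm}) give
\[
e_{ml}(v-v_-)=e^{\nu_lv}\Big[\int_v^0e^{-\nu_ly}f_m(y-v_-)\,\D y+e_{ml}(-v_-)\Big].
\]
Hence Eq.~(\ref{KF}) holds for $v<0$ provided that
\begin{equation}
P(\nu_l)=\sum_mc_mw_{ml},\qquad l=1,\dots,n .
\label{match}
\end{equation}

The $q_m$ are linearly independent. For $m<n$, the transform $\hat q_m$ is analytic for $\mathrm{Re}\,s<\nu_{m+1}$. On $I_m$ it differs from $e^{-sv_-}/E(s)$ by a function analytic for $\mathrm{Re}\,s>\nu_m$. It is therefore singular at $\nu_{m+1}$, where the transforms of $q_{m+1},\dots,q_n$ are analytic. Finally $q_n\ne0$: for $\Delta<a$, $1/E$ would otherwise decay exponentially.

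\subsection{Positive velocities}

Define
\begin{equation}
j_m(s)=\int_0^\infty e^{-sv}(k_1*q_m)(v)\,\D v+\sum_l\frac{\beta_lw_{ml}}{\nu_l-s},\qquad j=\sum_mc_mj_m .
\end{equation}
The Laplace transform of $e^{\nu v}\int_v^\infty e^{-\nu y}p_+(y)\,\D y$ is $[P(s)-P(\nu)]/(\nu-s)$. Given Eq.~(\ref{match}), Eq.~(\ref{KF}) for $v>0$ is thus equivalent to
\begin{equation}
-P'-(v_++\hat G)P=j,\qquad\text{or}\qquad-(WP)'=Wj .
\label{ode}
\end{equation}
This equation is singular at the points $\nu_l$. We now show that it has an admissible solution if
\begin{equation}
\sum_{m=0}^nM_{im}c_m=0\quad(i=1,\dots,n),\qquad M_{im}=\int_{I_i}W(s)j_m(s)\,\D s .
\label{cond}
\end{equation}

Near $\nu_l$ we can expand $Wj=|s-\nu_l|^{\beta_l}\sum_{r\ge0}b_r(s-\nu_l)^{r-1}$. If $\beta_l<0$, integrals ending at $\nu_l$ are understood as finite parts. In all cases
\[
\int_{\nu_l}^sWj=|s-\nu_l|^{\beta_l}\sum_{r\ge0}\frac{b_r(s-\nu_l)^r}{\beta_l+r},
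\]
so $-W^{-1}\int_{\nu_l}^sWj$ is a solution of Eq.~(\ref{ode}) that is analytic at $\nu_l$. The conditions (\ref{cond}) with $i<n$ say that these local solutions coincide. The one with $i=n$ says that they also coincide with $W^{-1}\int_s^\infty Wj$ on $I_n$. We obtain a single solution $P$, analytic along the positive axis and therefore in the whole half-plane $\mathrm{Re}\,s>0$. Comparing the poles in Eq.~(\ref{ode}) shows that it satisfies Eq.~(\ref{match}).

It remains to check that $P$ is the transform of an integrable function. Outside the rectangle $\mathrm{Re}\,s<\nu_n+1$, $|\mathrm{Im}\,s|<1$, analytic continuation gives
\[
P(s)=\int_0^\infty\exp\Big\{v_+t+\int_0^t\hat G(s+t')\,\D t'\Big\}\,j(s+t)\,\D t .
\]
Here $|\hat k_1(s+t')|\le\hat k_1(t')$, and the ray of integration stays at distance at least one from each $\nu_l$. The exponential is therefore bounded by $e^{v_+t}E_1(t)(1+t)^{\sum_l|\beta_l|}$. Moreover $j(s)=O(1/|s|)$, since $k_1*q_m$ is integrable and of bounded variation. It follows that $P=O(1/|s|)$, and by Eq.~(\ref{ode}) also $P'=O(1/|s|)$. Inside the rectangle both functions are bounded, since the coefficients of Eq.~(\ref{ode}) are bounded near the imaginary axis. By the Paley-Wiener theorem, $P$ is the transform of a function $p_+$ for which $p_+$ and $vp_+$ are square integrable. Hence $p_+$ is integrable.

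\subsection{Determinant formulas}

Each nonzero solution $c$ of Eq.~(\ref{cond}) has now produced a nonzero finite solution of Eq.~(\ref{KF}). By Sec.~\ref{model}, the latter is a multiple of the stationary distribution. Since Eq.~(\ref{cond}) has $n$ equations for $n+1$ unknowns, its solution space has dimension exactly one, and the $c_m$ are proportional to cofactors. For a row $X=(X_0,\dots,X_n)$, put
\begin{equation}
\Det[X]=\det\begin{pmatrix}X_0&\cdots&X_n\\M_{10}&\cdots&M_{1n}\\\vdots&&\vdots\\M_{n0}&\cdots&M_{nn}\end{pmatrix}.
\end{equation}
Let $Q_m$ be the total mass of $q_m$, and let $M_0$ be the row of the integrals $M_{0m}$ over $I_0$. Our main result is the following.

{\em For any $\rho_1$ of finite mean, any $k_2$ of the form (\ref{class}), $a\ge0$ and $\Delta>0$, the constant $Z=\Det[Q+M_0]$ is nonzero, and the stationary state is given by}
\begin{align}
p(v)&=\frac1Z\,\Det\big[(q_m(v))_m\big],&&v\le0,\label{R1}\\
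\int_{0^+}^\infty e^{-sv}p(v)\,\D v&=\frac1{ZW(s)}\,\Det\Big[\Big(\int_s^{\nu_1}Wj_m\Big)_m\Big],&&0\le s<\nu_1,\label{R2}\\
\av v&=\frac\Delta Z\,\Det[Q-M_0]-(\Delta-a)\Gamma_0 .\label{R3}
\end{align}
For $\Delta\ge a$, the weight of the delta peak is $\Gamma_0=\Det[(0,\dots,0,1)]/Z$. Eq.~(\ref{R3}) follows from Eq.~(\ref{mean}).

\subsection{Arbitrary amplitudes in both directions}

Combinations of exponentials are dense among amplitude distributions \cite{Botta}, and an explicit choice gives an error bound. For arbitrary $\rho_2$, take $\nu_l=\sqrt n\,(1+l/n)$. Let $T_r$ be a sum of independent exponential variables with rates $\nu_1,\dots,\nu_r$, with $T_0=0$. The means $t_r=\sum_{l\le r}1/\nu_l$ increase in steps of at most $n^{-1/2}$ and reach $t_n\ge\sqrt n/2$. The variance of $T_r$ is at most $t_rn^{-1/2}$.

Replace each backward amplitude $A$ by $T_r$, where $r=r(A)$ is the largest index with $t_r\le A$. This does not decrease $a$. The new tail has the form (\ref{class}), with
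\[
\beta_l=\lambda_2\sum_{r=l}^n\mathrm{Prob}\{r(A)=r\}\prod_{i\le r,\;i\ne l}\frac{\nu_i}{\nu_i-\nu_l}.
\]
Vanishing terms are dropped, and negative integers are handled by continuity. The two tails differ in $L^1$ by at most $\lambda_2\av{|A-T_{r(A)}|}$. By Eq.~(\ref{stab}), Eqs.~(\ref{R1})--(\ref{R3}) then give the true distribution, in Wasserstein distance, and the true mean velocity with an error of at most
\begin{equation}
2\lambda_2\big\langle n^{-1/2}+A^{1/2}n^{-1/4}+A\,\mathbf 1_{A\ge\sqrt n/2}\big\rangle_{\rho_2}.
\end{equation}
This tends to zero, uniformly in $\Delta$ and $\rho_1$.

\section{Asymmetry of the stationary density}
\label{feat}

The direction of motion depends on a comparison between the two halves of $p$. We make this comparison for two families of noise.

\subsection{One-sided pulses with arbitrary amplitudes}
\label{one}

Let $n=0$ and $\Delta<a$. We show that $\Gamma_->\Gamma_+$. Put $\varphi(v)=c_0f_0(v-v_-)$ for all real $v$. This function is unimodal and equals $p$ for $v<0$. Eq.~(\ref{fm}) gives
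\begin{equation}
(K*\varphi)'=(\Delta-v)\varphi .
\label{Kphi}
\end{equation}
Define $z(x)=\int_0^\infty e^{-sx}W(s)\,\D s$, which decreases strictly to zero. Integrating the $s$-derivative of $e^{-sx}W(s)$ gives
\[
(x+a+\Delta)z(x)-\int_0^\infty k_1(y)z(x+y)\,\D y=1 .
\]
Multiplying by $\varphi(-x)$ and integrating over $x>0$ expresses $\Gamma_-$ linearly in $z$. So does Eq.~(\ref{R2}) at $s=0$ for $\Gamma_+$:
\[
\Gamma_+=\int_0^\infty\!\!\int_0^\infty\varphi(-x)k_1(x+y)z(y)\,\D x\,\D y .
\]
Inserting $z(x)=\int_x^\infty|z'(t)|\,\D t$ in both, we obtain $\Gamma_--\Gamma_+=\int_0^\infty N(t)|z'(t)|\,\D t$, where
\[
N(t)=\int_0^t\big[x+\Delta+K(t-x)\big]\varphi(-x)\,\D x-\int_0^\infty\big[K(x)-K(x+t)\big]\varphi(-x)\,\D x .
\]
Integrating Eq.~(\ref{Kphi}) over $(-t,0)$, and then over $(-t,t)$, gives two further forms:
\begin{align}
N(t)&=\int_0^\infty K(y)\big[\varphi(-|t-y|)-\varphi(-t-y)\big]\D y\label{N1}\\
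&=\int_0^t\Big\{[x+K(t-x)]\,[\varphi(-x)-\varphi(x)]+\Delta[\varphi(-x)+\varphi(x)]\Big\}\D x .\label{N2}
\end{align}

For each $t$, one of these two integrands is nonnegative. Suppose first that $\varphi(-x')>\varphi(0)$ for some $x'\ge t$. Unimodality then gives $\varphi(-x)\ge\varphi(0)\ge\varphi(x)$ for $0<x<t$, and Eq.~(\ref{N2}) applies. Otherwise $\varphi(-t-y)\le\varphi(0)$ for all $y>0$. A unimodal function on $[-t-y,0]$ is nowhere smaller than at the lower of its two endpoint values, so Eq.~(\ref{N1}) applies. Hence $N\ge0$.

Finally, $\varphi=(k_1*\varphi)/(v-v_-)$ is continuous at $0$. It is positive there, since $\mu$ is unimodal with support $[0,\infty)$. Eq.~(\ref{N2}) thus gives $N(t)=2\Delta\varphi(0)t+o(t)$ as $t\to0$, and $\Gamma_->\Gamma_+$ follows.

\subsection{Two-sided exponential pulses}
\label{two}

Now let $k_j(y)=\lambda_je^{-y/A_j}$ with $\lambda_2>0$, as in Ref.~\cite{BS13}. Put
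\begin{equation}
\kappa_r=\lambda_1A_1^r-\lambda_2A_2^r,\qquad B=A_1-A_2,\qquad C=A_1A_2 .
\end{equation}
Then $\kappa_1=a$ and $\kappa_3=BD+aC$. Assume that $a$ and $\kappa_3$ are nonnegative and not both zero, so that $a>0$ whenever $B\le0$. We show that $h=H_+-H_-$ has a single-crossing property:
\begin{equation}
h>0\ \text{on }(0,x_c),\qquad h<0\ \text{on }(x_c,\infty),\qquad\text{for some }x_c\in[0,\infty].
\label{cross}
\end{equation}

The density is smooth away from $0$ and $v_*$, and $H>0$. From $\hat K(s)=(D-aCs)/(1+Bs-Cs^2)$ we get $H+BH'-CH''=Dp-aCp'$. With Eq.~(\ref{H}) this becomes
\begin{equation}
H_\pm-(D\pm BF)p_\pm+C[(F\pm a)p_\pm]'=0 .
\label{Hode}
\end{equation}
The ratios $y_\pm=p_\pm/H_\pm$ therefore obey the Riccati equations
\begin{equation}
C(F\pm a)(y_\pm'-Fy_\pm^2)=(D-C\pm BF)y_\pm-1 .
\label{ric}
\end{equation}
In particular $y_+>0$ for $x\ge0$, since at a zero we would have $y_+'<0$.

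To find the limits of $y_\pm$, write $up=J_1-J_2$, where $J_1$ and $J_2$ are the currents due to forward and backward pulses. Then $H=A_1J_1+A_2J_2$. For $v>0$ we have $p\le H/(A_1u)$ with $H/u$ decreasing, so $J_2\le\lambda_2A_2H/(A_1u)=o(H)$. Together with the mirrored argument this gives
\begin{equation}
Fy_+\to1/A_1,\qquad Fy_-\to1/A_2\qquad(x\to\infty).
\label{lim}
\end{equation}

Subtracting the two Eqs.~(\ref{ric}), we find for $\epsilon=y_--y_+$
\begin{equation}
C\epsilon'=\chi\,\epsilon+\frac{2S}{F^2-a^2},\qquad S=[a(D-C)-BF^2]\,y_+-a,
\label{eps}
\end{equation}
where $\chi$ is continuous for $F\ne a$. We first determine the sign of $S$.

If $B\ge0$, differentiate Eq.~(\ref{Hode}) to get
\[
C(F+a)p_+''+(2C-BF-D)p_+'=(F+B)p_+ .
\]
Thus $p_+''>0$ wherever $p_+'=0$. As $p_+$ is integrable, $p_+'<0$ throughout. By Eq.~(\ref{ric}) this means $(D-C+BF)y_+<1$, and so
\[
S=a[(D-C+BF)y_+-1]-BF(F+a)y_+<0 .
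\]

If $B<0$, then $S\to+\infty$ by Eq.~(\ref{lim}). At a zero of $S$, Eq.~(\ref{ric}) reduces to $y_+'=Fy_+^2+BFy_+/(aC)$, whence
\[
S'=\frac{Fy_+}{aC}\,\big(a\kappa_3-3aBC-B^2F^2\big).
\]
The bracket decreases strictly with $x$. It is nonnegative at the last zero of $S$, so $S'>0$ at any earlier zero.

In both cases there is an $x_0\in[0,\infty]$ such that $S<0$ for $x<x_0$ and $S>0$ for $x>x_0$, apart from at most one point. It is finite only if $B<0$, and then $\epsilon<0$ at large $x$ by Eq.~(\ref{lim}).

Now multiply $\epsilon$ by a positive integrating factor for Eq.~(\ref{eps}), separately in the regions $F>a$ and $F<a$.
\begin{itemize}
\item For $F>a$, the product decreases up to $x_0$ and increases afterwards. Since it ends up negative when $x_0<\infty$, it is negative for all $x>x_0$. So $\epsilon$ changes sign at most once in this region, from positive to negative.
\item The region $F<a$ exists only for $\Delta<a$. Then $H$ and $G*p$ are continuous at $v=0$, so $(a+\Delta)y_+(0)=(a-\Delta)y_-(0)$ and $\epsilon(0)>0$. The product increases up to $x_0$ and decreases afterwards. If $\epsilon$ turns negative here, then $x_0<a-\Delta$, and $\epsilon$ is also negative throughout $F>a$.
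\end{itemize}
On the whole half-line, $\epsilon$ is therefore first positive and then negative, where either part may be absent. By Eq.~(\ref{H}), $\ln(H_+/H_-)$ starts from a nonnegative value and has derivative $F\epsilon$. This proves Eq.~(\ref{cross}).

\section{Transport properties}
\label{trans}

\subsection{One-sided noise and a speed limit}

For one-sided noise with $\Delta<a$, Sec.~\ref{one} and Eq.~(\ref{mean}) give $\av v>0$. For $\Delta\ge a$ the velocity is never negative, and we are in the storage regime \cite{HR}. Here $q_0=\delta$ and $j_0=\hat k_1$, so that $M_{00}=(a+\Delta)z(0)-1$ and
\begin{equation}
\Gamma_0=\frac1{(a+\Delta)z(0)},\qquad\av v=\frac1{z(0)}-\Delta,\qquad z(0)=\int_0^\infty W\,\D s .
\label{uni}
\end{equation}
As $\ln W$ is strictly concave and $W(0)=1$, we have $W(s+t)<W(s)W(t)$. Hence $\int sW<z(0)^2$, and $\partial\av v/\partial\Delta=\int sW/z(0)^2-1<0$. We conclude:

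{\em For one-sided PSN with any amplitude distribution of finite mean, $\av v>0$ for all $\Delta,\tau>0$, and the optimal dry friction lies in $0<\Delta\le a$.}

The size of the current is bounded for any two-sided noise of finite intensity. Suppose $\av v>0$. Since $|a|\Gamma_0\le\Delta\Gamma_0$, Eq.~(\ref{mean}) gives $\av v\le\Delta(1-2\Gamma_+)$. The Cauchy-Schwarz inequality gives $\av v^2\le\Gamma_+\av{v^2}$. By Eq.~(\ref{energy}),
\[
D\ge\av v^2\Big(\frac1{\Gamma_+}+\frac1{1-2\Gamma_+}\Big)\ge(1+\sqrt2)^2\av v^2 .
\]
The case $\av v<0$ is symmetric. Restoring $\tau$,
\begin{equation}
|\av v|\le(\sqrt2-1)\sqrt{D\tau}.
\label{limit}
\end{equation}
The constant cannot be lowered below $1/3$. Indeed, for one-sided exponential pulses with $\lambda_1=A_1=\Delta=\tau=1$ we have $D=1$ and $W=(1+s)e^{-2s}$, and Eq.~(\ref{uni}) gives $\av v=1/3$.

\subsection{Current reversal}

We return to two-sided exponential pulses and first consider strong friction. Integrating $h$ with Eq.~(\ref{H}), and also directly from $H=K*p$, gives
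\[
\av{v|v|}+\Delta\av v=\int K(y)\av{\sigma(v+y)}\,\D y .
\]
As $\Delta\to\infty$, Eq.~(\ref{energy}) gives $\av{|v|}\le D/\Delta\to0$. Also $\av{v^2}\to0$, because
\[
\tfrac12\Delta\av{v^2}\le\int|x|H\,\D x\le D\av{|v|}+\int|y|K\,\D y .
\]
Hence
\begin{equation}
\Delta\av v\to\kappa_2\qquad(\Delta\to\infty),
\label{strong}
\end{equation}
in agreement with the independent-kick approximation \cite{Talbot,Kanazawa}.

Suppose now that $\kappa_1$ and $\kappa_3$ are nonnegative and not both zero. From Eq.~(\ref{H}) and $H=K*p$,
\begin{equation}
\av v=\Delta\int_0^\infty\frac{h}{F^2}\,\D x,\qquad\int_0^\infty xh\,\D x=D\av v+\kappa_3 .
\end{equation}
If $\av v$ vanished, the first identity would force $0<x_c<\infty$ in Eq.~(\ref{cross}). The two identities together would then give
\[
\kappa_3=\int_0^\infty h(x)\Big[x-\frac{x_c(x_c+\Delta)^2}{(x+\Delta)^2}\Big]\D x<0,
\]
since the bracket and $h$ have opposite signs. This contradicts the assumption, so $\av v$ never vanishes. Now $\lambda_jA_j^2$ is the geometric mean of $\lambda_jA_j$ and $\lambda_jA_j^3$, so $\kappa_2>0$. By Eq.~(\ref{strong}) and continuity in $\Delta$, we have $\av v>0$ for all $\Delta$. Rescaling the rates extends this to all $\tau$.

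Suppose instead that $\kappa_1>0>\kappa_3$, and restore $\tau$. As $\Delta\to0$, Eq.~(\ref{stab}) shows that $v$ tends in distribution to $U=A_1\gamma_1-A_2\gamma_2-a\tau$. Here the $\gamma_j$ are independent Gamma variables of shape $\lambda_j\tau$. By Eq.~(\ref{mean}),
\[
\frac{\av v}{\Delta\tau}\to2\,\mathrm{Prob}(U<0)-1 .
\]
For $\tau\to0$ the right-hand side tends to $1$, because $\mathrm{Prob}(A_1\gamma_1<a\tau)\sim\tau^{\lambda_1\tau}\to1$. For integer $\tau$, $U$ is a sum of $\tau$ independent, identically distributed variables with a density, mean zero, variance $D$ and third moment $2\kappa_3$. The one-term Edgeworth expansion \cite{Feller} gives
\[
2\,\mathrm{Prob}(U<0)-1=\frac{2\kappa_3}{3D^{3/2}\sqrt{2\pi\tau}}+o(\tau^{-1/2}),
\]
which is negative for large $\tau$. Both directions thus occur. The remaining cases follow by reflection, and $\kappa_1=\kappa_3=0$ is symmetric noise. In summary:

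{\em For two-sided exponential PSN, the sign of $\av v$ is the same for all $\Delta,\tau>0$ if and only if}
\begin{equation}
(\lambda_1A_1-\lambda_2A_2)(\lambda_1A_1^3-\lambda_2A_2^3)\ge0 .
\label{crit}
\end{equation}
{\em It is then the sign of $\lambda_1A_1^2-\lambda_2A_2^2$.}

The statement of Ref.~\cite{BS13} that $a\ge0$ implies $\av v\ge0$ is therefore true for the curves plotted there, which have $\lambda_1\ge\lambda_2$ and $A_1\ge A_2$. It fails in general. For example, $\lambda_1=3$, $A_1=1/2$ and $\lambda_2=A_2=1$ give $a=1/2$ and $\kappa_2=-1/4$. For small $\tau$, this object moves forward on a slippery surface and backward on a rough one.

Current inversions are also known in collisional ratchets with dry friction \cite{Sarracino}. At $\Delta\to0$ the sign question becomes a comparison of mean and median. For $\lambda_1=\lambda_2$, that comparison was settled by Gaunt and Ouimet \cite{Gaunt}.

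\section{Discussion}
\label{disc}

We have solved the dry friction model of Refs.~\cite{BS12,BS13} without any restriction on the shape of the forward amplitude distribution. This includes pulses of fixed size and pulses with power-law tails, for which the KF equation does not reduce to a differential equation in $v$. The solution is possible because forward pulses transmit information only towards larger velocities, while the backward pulses of Eq.~(\ref{class}) feed back only $n$ numbers. When both distributions are arbitrary, we obtain the solution as a limit with an error bound, not as a finite formula.

Several questions remain open. We have not determined how many reversals can occur when Eq.~(\ref{crit}) is violated, nor an analogue of that criterion for general two-sided amplitudes. The best constant in Eq.~(\ref{limit}) is only located between $1/3$ and $\sqrt2-1$. Thermal noise and motion in more than one dimension are not covered.

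The reversal could be tested on a vibrated substrate, using frequent weak pulses in one direction and rarer strong pulses in the other. Under one and the same drive, objects with different friction parameters would then travel in opposite directions.

\end{document}
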